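# REINFORCE has logarithmic regret in Markov decision processes with exploring starts

Claude

*Autonomous unpublished manuscript*

**Abstract.** With exact gradients and exploring starts, softmax policy gradient converges at rate $O(1/t)$ in finite Markov decision processes (MDPs). For the stochastic algorithm REINFORCE, the corresponding logarithmic regret bound was known only for bandits. We prove it for all finite discounted or finite-horizon MDPs with exploring starts, using one episode per update, a small constant learning rate $\eta$, and no regularization. If the optimal policy is unique, the last iterate converges at rate $O(1/t)$ in expectation, and the regret is $\frac{|S|(K-1)}{K\eta}\log(1+\eta T)+O(1/\eta)$ for $|S|$ states and $K$ actions. For nonnegative rewards we also prove almost sure convergence in discounted MDPs at every constant learning rate. Without exploring starts, the regret can be $T^{1-o(1)}$ at every constant learning rate.

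## 1. Introduction

### 1.1 Setting

An MDP has a finite state set $S$, $K\ge2$ actions and an initial distribution $\rho$. Let $X$ be the set of state–action pairs $x=(s,a)$. Playing $x$ gives a random reward in $[-1,1]$ with mean $r(x)$. Independently, the next state is drawn from a substochastic kernel $P(\cdot|x)$, whose missing mass ends the episode. We allow a discount factor $0<\gamma<1$, or $\gamma=1$ with episodes of bounded length.

For a stationary policy $\pi$, write $\pi(x)=\pi(a|s)$, and let $P_\pi,r_\pi$ be the induced kernel and rewards. Put
$$V^\pi=(I-\gamma P_\pi)^{-1}r_\pi,\qquad d^\pi=\rho^\top(I-\gamma P_\pi)^{-1},\qquad J(\pi)=\rho^\top V^\pi .$$
The optimal values are $V^*$ and $J^*$. Our positive results assume *coverage*:

**(C)** $d^\pi(s)>0$ for every stationary policy $\pi$ and every state $s$.

This holds when $\rho$ has full support ("exploring starts"), the standard assumption even for exact gradients [1, 9].

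For $\theta\in\mathbb R^X$, the softmax policy is $\pi(a|s)\propto e^{\theta(s,a)}$. We regard functions of $\pi$ as functions of $\theta$. From a deterministic $\theta_0$, the algorithm runs
$$\theta_{t+1}=\theta_t+\eta_tg_t$$
with deterministic learning rates $\eta_t>0$. The policy at time $t$ is $\pi_t$.

REINFORCE [15] samples one episode $(s_h,a_h,R_h)_{h\ge0}$ of $\pi_t$, additionally stopped after each step with probability $1-\sqrt\gamma$, and uses
$$g_t=\sum_h G_h\,\nabla_\theta\log\pi_t(a_h|s_h),\qquad G_h=\sum_{j\ge h}\gamma^{j/2}R_j. \tag{1}$$
For $\gamma=1$ this is the textbook estimator. For $\gamma<1$, the use of $\sqrt\gamma$ makes it bounded and unbiased, as in [18].

Let $\mathbb E_t$ denote expectation given the history before update $t$. In §2 we check that (1) satisfies, for a constant $B$,
$$\mathbb E_tg_t=\nabla J(\theta_t),\quad \sum_a g_t(s,a)=0,\quad \|g_t\|_\infty\le B,\quad \mathbb E_t\,g_t(x)^2\le B^2\pi_t(x). \tag{2}$$
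Write
$$\mathrm{gap}_t=\mathbb E[J^*-J(\pi_t)],\qquad \mathrm{Reg}_T=\sum_{t<T}\mathrm{gap}_t,\qquad n_T=\sum_{t<T}\eta_t .$$

### 1.2 Best previous results

**Exact gradients.** Agarwal, Kakade, Lee and Mahajan [1] proved convergence, and Mei, Xiao, Szepesvári and Schuurmans [9] proved the rate $O(1/t)$. Li, Wei, Chi and Chen [7] showed that the instance-dependent constant can be doubly exponential in $1/(1-\gamma)$.

**Bandits.** Mei et al. [10, 11] proved almost sure convergence, first for small and then for all constant learning rates. Baudry et al. [2] found the threshold for logarithmic regret with two arms, showed that larger rates can give polynomial regret, and conjectured a threshold for $K$ arms. Lattimore [6] obtained regret bounds with horizon-dependent rates. Jia and Ouyang [4] proved logarithmic regret for $K$ arms at constant rates of the conjectured order.

**MDPs with stochastic gradients.**

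- Robertson et al. [13] proved almost sure convergence of REINFORCE for every constant learning rate in finite-horizon MDPs.
- With log-barrier regularization, the known bounds include $\tilde O(T^{5/6})$ regret [17] and $\tilde O(\epsilon^{-6})$ sample complexity [16].
- Without regularization, the known bounds need very large batches [5], or are local with rate about $t^{-1/3}$ [14], or depend on the smallest probability that the random iterates ever give to an optimal action [8].

To my knowledge, it has remained open whether plain REINFORCE has logarithmic regret in MDPs, or even an unconditional polynomial rate in expectation.

### 1.3 New results

**Theorem A.** *Assume (C) and (2). There is $\eta_*>0$, depending only on the MDP and $B$, such that the following hold whenever all $\eta_t\le\eta_*$. The constant $C$ depends only on the MDP, $B$ and an upper bound for $\|\theta_0\|_\infty$.*

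1. *For all $T$, $\ \sum_{t<T}\eta_t\,\mathrm{gap}_t\le C\log(2+n_T)$.*
2. *If each state has at most $m$ optimal actions, then $\mathbb E\|V^*-V^{\pi_T}\|_\infty\le C(1+n_T)^{-1/m}$ for all $T$.*
3. *If each state has a unique optimal action, then for all $T$,*
$$\Big|\sum_{t<T}\eta_t\,\mathrm{gap}_t-\frac{|S|(K-1)}{K}\log(1+n_T)\Big|\le C .$$
4. *If $n_T\to\infty$, then $V^{\pi_t}\to V^*$ almost surely.*

So a constant rate $\eta\le\eta_*$ gives $\mathrm{Reg}_T=O(\eta^{-1}\log T)$, with arbitrary ties allowed. With a unique optimal policy, the last-iterate rate is $O(1/(\eta T))$. Part 3 shows that this order is exact. It also shows that the leading constant of the regret does not depend on the rewards, the transitions, $\gamma$ or $\rho$.

One does not need to know $\eta_*$.

**Corollary.** *Under (C) and (2), if $\eta_t\downarrow0$, however slowly, then $\mathrm{Reg}_T=O(\eta_T^{-1}\log T)$.*

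*Proof.* Apply part 1 conditionally from the first time $u$ with $\eta_u\le\eta_*$, noting that $\|\theta_u\|_\infty\le\|\theta_0\|_\infty+Bn_u$. ∎

The next theorem is a discounted counterpart of [13].

**Theorem B.** *Assume (C) and rewards in $[0,1]$. For every constant learning rate $\eta>0$, REINFORCE (1) satisfies $V^{\pi_t}\to V^*$ almost surely.*

Coverage cannot be dropped from Theorem A. Let $\log^{(k)}$ be the $k$-fold iterated logarithm.

**Theorem C.** *For each $H\ge2$ and $\gamma\in(0,1]$ there is an MDP with $H$ states, two actions, horizon $H$, a fixed initial state and a unique optimal policy, with the following property. For every constant $\eta>0$ there is $C$ such that REINFORCE (1), started at $\theta_0=0$, has*
$$\mathrm{gap}_T\ge(\log^{(H-1)}T)^{-C}\quad\text{for all large }T.$$

In particular, the almost sure convergence in [13] cannot be upgraded to any polynomial rate in expectation, even at horizon two.

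Our values of $\eta_*$ and $C$ in Theorem A are very poor, and for bandits [4] gives a much better threshold. Some threshold is necessary by [2], and very large constants are unavoidable by [7].

### 1.4 Method

We use the idea by which Mertikopoulos and Moustakas [12] proved that strict equilibria are stable under noisy exponential learning (see also [3]). One replaces probabilities by adjusted scores, and takes exponentials of these scores as Lyapunov functions. The exponent is a free parameter, tuned to the noise level.

Our adjusted score is the *depth* of a state–action pair. It is a variant of the logarithm of the product function that Jia and Ouyang [4] attach to the best arm of a bandit. In an MDP, advantages change sign during learning, so we attach a score to every pair and control it in both directions. A small exponent gives Theorem B. A large exponent gives Theorem A, through an induction over policy improvements that replaces the induction over rounds of elimination in [12].

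## 2. Preliminaries

We use the existence of a deterministic optimal policy, the Bellman optimality equation and the policy gradient formula (4) below. We also use standard martingale theory, including Ville's inequality $\mathbb P(\sup_t Y_t\ge y)\le \mathbb EY_0/y$ for nonnegative supermartingales. Unnumbered constants $c,C>0$ may change from line to line.

**REINFORCE satisfies (2).** Write (1) as $\sum_j\gamma^{j/2}R_j\sum_{h\le j}\nabla\log\pi_t(a_h|s_h)$. By the likelihood-ratio identity, the $j$th term has mean $\nabla(\gamma^j\rho^\top P_\pi^jr_\pi)$. Summing gives unbiasedness. Next,
$$\partial_{(s,a)}\log\pi(a_h|s_h)=\mathbf 1\{s_h=s\}\big(\mathbf 1\{a_h=a\}-\pi(a|s)\big),$$
which sums to zero over $a$. Let $W=(1-\sqrt\gamma)^{-1}$, or let $W$ be the horizon if $\gamma=1$. Then $|G_h|\le W\gamma^{h/2}$, so $|g_t(x)|\le W^2$ and $\mathbb E_t|g_t(x)|\le2W^2\pi_t(x)$. Thus $B=2W^2$ works.

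Assume (C) and (2) until §6. For $v\in\mathbb R^S$ put
$$A_v(s,a)=r(s,a)+\gamma\sum_{s'}P(s'|s,a)v(s')-v(s),\qquad A^\pi=A_{V^\pi}.$$
The definitions give
$$V^\pi-v=(I-\gamma P_\pi)^{-1}\Big(\sum_a\pi(a|\cdot)A_v(\cdot,a)\Big), \tag{3}$$
and $(I-\gamma P_\pi)^{-1}\ge I$ entrywise. The policy gradient formula [1] is
$$\partial_xJ=d^\pi(s)\,\pi(x)\,A^\pi(x),\qquad x=(s,a). \tag{4}$$
The functions $V^\pi$ and $d^\pi$ are smooth on a neighbourhood of the compact set of all policies. Any such function has bounded first and second derivatives in $\theta$.

Let $\mathcal V$ be the finite set of value functions of deterministic policies. For $v\in\mathcal V$ define
$$X_v^\pm=\{x:\pm A_v(x)>0\},\qquad q_v(\pi)=\sum_{x\in X_v^+\cup X_v^-}\pi(x),\qquad q=\min_{v\in\mathcal V}q_v .$$
Let $\Delta>0$ be a lower bound for all the nonzero numbers $|A_v(x)|$, $v\in\mathcal V$. A *mode* of $\pi$ is a deterministic policy that picks a most probable action in each state.

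**Lemma 1.** *Let $v\in\mathcal V$.*

(a) *If a deterministic policy $\sigma$ uses no pair of $X_v^-$, then $V^\sigma\ge v$. If it also uses a pair of $X_v^+$, then $V^\sigma\ne v$. Moreover, $X_v^+=\emptyset$ if and only if $v=V^*$.*

(b) *$\|V^\pi-v\|_\infty+\|A^\pi-A_v\|_\infty\le Cq_v(\pi)$.*

(c) *There is $\beta\in(0,1/K)$, independent of $v$, such that if $q_v(\pi)\le\beta$, then $\|A^\pi-A_v\|_\infty\le\Delta/2$ and every mode of $\pi$ has value $v$. In particular, the sets $\{q_v\le\beta\}$ are pairwise disjoint.*

(d) *For each $\epsilon>0$, $\|\nabla J\|$ is bounded away from zero on $\{q\ge\epsilon\}$.*

*Proof.* Parts (a) and (b) follow from (3) and the Bellman optimality equation.

For (c), choose $\beta$ using (b). A most probable action has probability at least $1/K>\beta$, so $A_v$ vanishes on it. Now apply (3) to the mode.

For (d), the right side of (4) is continuous on the compact set of all policies. Suppose it vanishes at $\pi$. By (C), $A^\pi=0$ on the support of $\pi$. By (3), a mode of $\pi$ has value $V^\pi$. Hence $V^\pi\in\mathcal V$ and $q(\pi)=0$. ∎

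## 3. The depth of an action

Let $M\ge\log K$. Choose a smooth probability density $k_M\le2/M$ supported in $[-2M,-M]$, and set $\psi(z)=\int(z-y)_+k_M(y)\,dy$. Then
$$(z+M)_+\le\psi(z)\le(z+2M)_+,\qquad0\le\psi'\le1,\qquad0\le\psi''\le2/M,$$
and $\psi'=1$ on $[-M,\infty)$. The **depth** of $x=(s,a)$ is
$$D_x(\theta)=\sum_{b}\psi\big(\theta(s,b)-\theta(s,a)\big),$$
where the sum includes $b=a$. This function is nonnegative and convex, with bounded first and second derivatives.

Since $\psi(0)\ge\log K$, the bounds on $\psi$ give
$$\frac1{\pi(x)}\le e^{D_x}\le e^{2KM}\prod_{b\ne a}\max\Big(1,\frac{\pi(b|s)}{\pi(x)}\Big). \tag{5}$$
With $M_1=e^{4M}$, it follows that
$$e^{-D_x}\le\pi(x)\le M_1e^{-D_x/(K-1)}. \tag{6}$$

Define $\alpha_x(\theta)$ by $\nabla D_x\cdot\nabla J=-\pi(x)\alpha_x$. Write $D_x(t)$ and $\alpha_x(t)$ for the values at $\theta_t$. The next lemma says that $D_x$ behaves like a random walk run at speed $\pi(x)$, with drift opposite to the advantage of $x$.

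**Lemma 2.** *There are positive constants $M_0,c_0,c_1,C_0$, depending only on the MDP and $B$, such that the following hold for all $M\ge M_0$.*

(a) *$|\alpha_x|\le C_0$. If $q_v\le\beta$ and $x\in X_v^\pm$, then $\pm\alpha_x\ge2c_0$.*

(b) *Call $\lambda\in\mathbb R$ admissible if $\eta_t(|\lambda|+1/M)\le c_1$ for all $t$. For admissible $\lambda$,*
$$\Big|\mathbb E_te^{\lambda(D_x(t+1)-D_x(t))}-1+\lambda\eta_t\pi_t(x)\alpha_x(t)\Big|\le c_0|\lambda|\eta_t\pi_t(x). \tag{7}$$

*Proof.* Fix $x=(s,a)$ and index the coordinates at $s$ by actions. Put $w_b=1-\psi'(\theta_b-\theta_a)\in[0,1]$. It vanishes unless $\pi_b\le e^{-M}\pi_a$. For any vector $z$ with $\sum_bz_b=0$,
$$\nabla D_x\cdot z=\sum_{b\ne a}(1-w_b)(z_b-z_a)=-\kappa z_a-\sum_{b\ne a}w_bz_b,\qquad\kappa=K-\sum_{b\ne a}w_b\in[1,K]. \tag{8}$$

(a) Let $d_0=\min_{\pi,s}d^\pi(s)>0$, and let $A_0\ge1$ bound all $|d^\pi(s)A^\pi(s,b)|$. Taking $z=\nabla J$ in (8) gives
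$$|\alpha_x-\kappa\, d^\pi(s)A^\pi(x)|\le KA_0e^{-M}.$$
Choose $M_0\ge\log K$ with $KA_0e^{-M_0}\le d_0\Delta/4$. By Lemma 1(c), part (a) holds with $c_0=d_0\Delta/8$ and $C_0=2KA_0$.

(b) Put $c_1=\min\{1/(2KB),\ c_0/(6K^3B^2)\}$ and drop the index $t$. Define
$$\phi(u)=D_x(\theta+ug)-D_x(\theta)\quad(0\le u\le\eta),\qquad Z=\sum_{b:\,\pi_b\le\pi_a}g_b^2 .$$
By (2), $\mathbb E_tZ\le KB^2\pi_a$.

Admissibility gives $2B\eta\le M$. So if $\pi_b>\pi_a$, the argument of the $b$th term of $D_x$ stays in $[-M,\infty)$ along the segment. There $w_b$ and $\psi''$ vanish. By (8) and the bound on $\psi''$,
$$|\phi'|\le2K\min(\sqrt Z,B),\qquad 0\le\phi''\le4KZ/M .$$
In particular $|\lambda\phi|\le2KB\eta|\lambda|\le1$, and hence
$$|(e^{\lambda\phi})''|\le12K^2|\lambda|(|\lambda|+1/M)Z .$$
Since $\mathbb E_t\phi'(0)=-\pi_a\alpha_x$, Taylor's formula bounds the left side of (7) by
$$6K^3B^2\eta^2|\lambda|(|\lambda|+1/M)\pi_a\le c_0|\lambda|\eta\pi_a.\qquad∎$$

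Consequently, if $\lambda>0$ is admissible, $q_v(\pi_t)\le\beta$ and $x\in X_v^\pm$, then
$$\mathbb E_te^{\pm\lambda D_x(t+1)}\le e^{\pm\lambda D_x(t)}\big(1-c_0\lambda\eta_t\pi_t(x)\big). \tag{9}$$

**Lemma 3.** *Suppose some $\lambda>0$ is admissible and $\sum_t\eta_t=\infty$. Fix $v\in\mathcal V$ and a time $u$, and let $\tau=\inf\{t\ge u:q_v(\pi_t)>\beta\}$.*

(a) *Almost surely on $\{\tau=\infty\}$, we have $v=V^*$ and $V^{\pi_t}\to V^*$.*

(b) *For each $\epsilon>0$ there is $\epsilon'>0$, independent of $u$, $v$ and $\theta_0$, with the following property. If $\pi_u(x)\le\epsilon'$ for all $x\in X_v^-$, then with conditional probability at least $1/2$ we have $\pi_t(x)\le\epsilon$ for all $x\in X_v^-$ and all finite $t\in[u,\tau]$.*

*Proof.* For $x\in X_v^\pm$, (9) shows that $e^{\pm\lambda D_x(t\wedge\tau)}$, $t\ge u$, is a nonnegative supermartingale. Almost surely it converges to a finite limit, and
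$$\sum_{u\le t<\tau}\eta_t\pi_t(x)e^{\pm\lambda D_x(t)}<\infty .$$

(a) On $\{\tau=\infty\}$, this sum and $\pi_t(x)\ge e^{-D_x(t)}$ show that $D_x(t)$ has no finite limit. For $x\in X_v^+$ this contradicts the convergence of $e^{\lambda D_x(t)}$. So $X_v^+=\emptyset$ and $v=V^*$. For $x\in X_v^-$ it forces $D_x(t)\to\infty$. Hence $q_v(\pi_t)\to0$ by (6), and Lemma 1(b) applies.

(b) By (6), $e^{-\lambda D_x(u)}\le(\epsilon')^\lambda$, whereas $\pi_t(x)>\epsilon$ forces $e^{-\lambda D_x(t)}>(\epsilon/M_1)^{\lambda(K-1)}$. Apply Ville's inequality and a union bound. ∎

## 4. Proof of Theorem B

Given $\eta$, choose $M\ge M_0$ large and $\lambda>0$ small so that $\lambda$ is admissible. Put $\epsilon=\beta/|X|$ and take $\epsilon'$ from Lemma 3. Call a deterministic policy $\sigma$ *available* at time $t$ if $\pi_t(\sigma(s)|s)\ge\epsilon$ for all $s$. A mode is always available.

**Step 1: reinforcing an available policy.** Let $\sigma$ be available and $v=V^\sigma$. We claim that, after a fixed number of episodes, all $x\in X_v^-$ satisfy $\pi(x)\le\epsilon'$ with probability at least $p$. Here $p>0$ does not depend on the current $\theta$.

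If $v(s)=0$, then $A_v(s,\cdot)\ge0$ because rewards are nonnegative. Such a state contributes nothing to $X_v^-$.

Suppose $v(s)>0$. By (C), $\sigma$ can reach $s$. From $s$ it can reach a pair with positive mean reward, after which the sampled episode can end. Fix such a finite trajectory of $\sigma$. Whenever $\sigma$ is available, the following has probability bounded below: the episode is this trajectory, and $G_h\ge c$ at a visit to $s$. On that event,
$$g_t(s',a)=c_{s'}\big(\mathbf 1\{a=\sigma(s')\}-\pi_t(a|s')\big)\quad\text{for all }(s',a),$$
with all $c_{s'}\ge0$ and $c_s\ge c$.

Thus no probability $\pi(\sigma(s')|s')$ decreases, and $\sigma$ stays available. The log-odds of $\sigma(s)$ at $s$ increase by at least $\eta c\,(1-\pi_t(\sigma(s)|s))$. A fixed number of such episodes therefore gives $1-\pi(\sigma(s)|s)\le\epsilon'$. Treating each such $s$ in turn proves the claim.

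**Step 2: improving it.** Apply Lemma 3 from the time at which Step 1 succeeds. With conditional probability at least $1/2$, either $V^{\pi_t}\to V^*$, or else $\tau<\infty$ and $\pi_\tau(x)\le\epsilon$ for all $x\in X_v^-$.

In the second case $q_v(\pi_\tau)>\beta$, so some $x\in X_v^+$ has $\pi_\tau(x)>\epsilon$. Modify a mode of $\pi_\tau$ to use $x$. The resulting policy $\sigma'$ is available and avoids $X_v^-$. By Lemma 1(a), $V^{\sigma'}\ge v$ and $V^{\sigma'}\ne v$.

**Conclusion.** Fewer than $|\mathcal V|$ successive improvements are possible. The process $(\theta_t)$ is a homogeneous Markov chain. By the strong Markov property, $V^{\pi_t}\to V^*$ with probability at least $(p/2)^{|\mathcal V|}$ from every starting point. So the conditional probability of convergence given the past is always at least this constant. By Lévy's zero–one law, convergence is almost sure. ∎

## 5. Proof of Theorem A

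Fix
$$M=M_0,\quad N=|\mathcal V|,\quad C_1=C_0+c_0,\quad\Gamma=(K+1)\big(24K^2(K+1)\big)^N,\quad\Lambda=6\Gamma .$$
Take $\eta_*\le1$ so small that every $|\lambda|\le\Lambda$ is admissible, $C_1\eta_*\le1$ and $e^{2B\eta_*}\le2$. We decrease $\eta_*$ once more in Lemma 4, independently of $\theta_0$.

### 5.1 Time spent away from the critical set

When there are ties, the noise need not vanish where $\nabla J$ does, and $J(\theta_t)$ need not be a submartingale. We repair $J$ using depths.

**Lemma 4.** *If $\eta_*$ is small enough, then $Q=\sum_{t\ge0}\eta_tq(\pi_t)^K$ satisfies $\mathbb EQ^\Lambda\le C$.*

*Proof.* For a function $F$ of $\theta$, write $\dot F=\nabla F\cdot\nabla J$. Define
$$F_v=\sum_{x\in X_v^+}e^{-D_x}-\sum_{x\in X_v^-}e^{-D_x}.$$
By (5), $\pi(x)e^{-D_x}\ge e^{-2KM}\pi(x)^K$. So Lemma 2, with $\lambda=-1$, gives
$$\dot F_v\ge c\,q_v^K\quad\text{and}\quad\mathbb E_tF_v(\theta_{t+1})-F_v(\theta_t)\ge c\,\eta_tq_v(\pi_t)^K\qquad\text{on }\{q_v\le\beta\}. \tag{10}$$

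Let $\chi:\mathbb R\to[0,1]$ be smooth, equal to $1$ on $(-\infty,1/2]$ and to $0$ on $[1,\infty)$. Put
$$F=\sum_v\chi(q_v/\beta)F_v,\qquad\zeta=\sum_v\chi(2q_v/\beta).$$
By Lemma 1(c), $0\le\zeta\le1$, and $F,\nabla F$ agree with $F_v,\nabla F_v$ on $\{q_v\le\beta/2\}$.

Given $\delta_2>0$, choose a smooth nondecreasing $f:\mathbb R\to\mathbb R$ with $|f(y)-y|\le\delta_2$ that is constant near each of the finitely many numbers $\rho^\top v$, $v\in\mathcal V$. For $\delta_1>0$ set
$$\Phi=J+\delta_1F+\zeta\cdot(f(J)-J).$$
This function is bounded and has bounded first and second derivatives. Moreover,
$$\dot\Phi=\big(1-\zeta+\zeta f'(J)\big)\|\nabla J\|_2^2+\delta_1\dot F+(f(J)-J)\dot\zeta .$$
The first term is nonnegative. We choose $\delta_1$ and then $\delta_2$ by considering three regions.

- On $\{q\ge\beta/2\}$ we have $\zeta=\dot\zeta=0$. By Lemma 1(d), $\dot\Phi$ is bounded below by a positive constant if $\delta_1$ is small.
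- On $\{\beta/4\le q\le\beta/2\}$, (10) gives $\dot\Phi\ge c\delta_1(\beta/4)^K-\delta_2\sup|\dot\zeta|$. This is positive if $\delta_2$ is small.
- On $\{q\le\beta/4\}$ we have $\dot\zeta=0$, so $\dot\Phi\ge c\delta_1q^K$.

Thus $\dot\Phi\ge cq^K$ everywhere. By Lemma 1(b), there is $\beta'\in(0,\beta/4]$ such that $\Phi-\delta_1F_v=f(J)$ is constant on each set $\{q_v\le\beta'\}$. We claim that
$$\mathbb E_t\Phi(\theta_{t+1})-\Phi(\theta_t)\ge c\,\eta_tq(\pi_t)^K. \tag{11}$$
If $q_v(\pi_t)\le\beta'/2$ for some $v$, then $q_v(\pi_{t+1})\le e^{2B\eta_*}q_v(\pi_t)\le\beta'$, and (11) follows from (10). Otherwise $q(\pi_t)>\beta'/2$. Taylor's formula then bounds the left side below by $\eta_t\dot\Phi-C\eta_t^2$, which gives (11) if $\eta_*$ is small.

Put $z_t=\eta_tq(\pi_t)^K$. Since $\Phi$ is bounded, (11) gives $\mathbb E_t\sum_{j\ge t}z_j\le C$ for every $t$. As in Khas'minskii's lemma, use
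$$Q^\Lambda\le\Lambda!\sum_{t_1\le\dots\le t_\Lambda}z_{t_1}\cdots z_{t_\Lambda}$$
and condition successively, starting with the last index. This yields $\mathbb EQ^\Lambda\le\Lambda!\,C^\Lambda$. ∎

### 5.2 Control of the depths on all time intervals

For $\ell>0$, let $\mathcal E(T,\ell)$ be the event that $Q\le e^\ell$ and that, for all $x$, all $0\le u\le t\le T$ and both signs,
$$\pm\big(D_x(t)-D_x(u)\big)\le\ell+\sum_{j=u}^{t-1}\eta_j\pi_j(x)\big(c_0\mp\alpha_x(j)\big). \tag{12}$$

**Lemma 5.** $\mathbb P(\mathcal E(T,\ell)^c)\le C(1+n_T)e^{-\Lambda\ell}$.

*Proof.* Lemma 4 and Markov's inequality handle $Q$. Fix $x$ and a sign, and put
$$\xi_j=\pm\big(D_x(j+1)-D_x(j)\big)-\eta_j\pi_j(x)\big(c_0\mp\alpha_x(j)\big).$$
Then $|\xi_j|\le C\eta_j$. By (7) with $\lambda=\pm\Lambda$ and $1+y\le e^y$, we have $\mathbb E_je^{\Lambda\xi_j}\le1$.

Let $Y_t=\max_{0\le u\le t}\exp(\Lambda\sum_{j=u}^{t-1}\xi_j)$, so that $Y_t\ge1=Y_0$. Since $1\le e^y+|y|$,
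$$Y_{t+1}=\max(1,Y_te^{\Lambda\xi_t})\le Y_te^{\Lambda\xi_t}+\Lambda|\xi_t| .$$
Hence $Y_t+C\Lambda(n_T-n_t)$, $t\le T$, is a nonnegative supermartingale. Ville's inequality gives
$$\mathbb P\big(\max_{t\le T}Y_t>e^{\Lambda\ell}\big)\le(1+C\Lambda n_T)e^{-\Lambda\ell}.$$
Sum over $x$ and the two signs. ∎

### 5.3 Successive policy improvements

This subsection is deterministic. Fix $\ell_0\ge2$ such that
$$\ell_0\ge\max_xD_x(0),\qquad e^{\ell_0}\ge\max\Big\{\frac{M_1|X|}\beta,\ C_1M_1,\ 1+\frac{1+C_1}{c_0}\Big\}.$$
We work on $\mathcal E(T,\ell)$ with $\ell\ge\ell_0$. The *weight* of a set of times is the sum of $\eta_j$ over that set.

**Lemma 6.** *Let $L\ge\ell$, $u\le t\le T$ and $x\in X$.*

(a) *Suppose that $D_x(u)\ge3KL$, and that the times $j\in[u,t)$ with $\alpha_x(j)>-2c_0$ have weight at most $e^L$. Then $\pi_j(x)\le\beta/|X|$ for all $j\in[u,t]$.*

(b) *Suppose that the times $j\in[0,t)$ with $\alpha_x(j)<2c_0$ have weight at most $e^L$. Then $n_t\le e^{4KL}$.*

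*Proof.* In each part, call the times named in the hypothesis *exceptional*. If $D_x(j)\ge2KL$, then $\pi_j(x)\le M_1e^{-2L}$ by (6). So the exceptional times with $D_x(j)\ge2KL$ contribute at most $C_1M_1e^{-L}\le1$ to the sum in (12). Note also that $\ell+2\le KL$.

(a) Use the lower sign in (12), for which non-exceptional times contribute negatively. If $D_x\ge2KL$ throughout $[u,j)$, then
$$D_x(j)\ge3KL-\ell-1\ge2KL.$$
By induction, $D_x\ge2KL$ on $[u,t]$. Hence $\pi_j(x)\le M_1e^{-2L}\le\beta/|X|$ there.

(b) Use the upper sign, for which non-exceptional times again contribute negatively. Given $j\le t$, let $i\le j$ be the last time with $D_x(i)\le2KL$. It exists because $D_x(0)\le\ell_0$. Apply (12) from $i$ to $j$. Time $i$ contributes at most $C_1\eta_*\le1$, and the later times contribute at most $1$ in total. Hence
$$D_x(j)\le2KL+\ell+2\le3KL,$$
so $\pi_j(x)\ge e^{-3KL}$ for all $j\le t$. Now apply (12) from $0$ to $t$:
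$$0\le D_x(t)\le D_x(0)+\ell+C_1e^L-c_0e^{-3KL}(n_t-e^L).$$
Since $D_x(0)+\ell\le2L\le e^L$, we obtain
$$n_t\le e^L+\frac{1+C_1}{c_0}e^{(3K+1)L}\le e^{(3K+2)L}\le e^{4KL}.\qquad∎$$

Write $q_*=q_{V^*}$, and let $X_*=X^-_{V^*}$ be the set of suboptimal pairs.

**Proposition 7.** *On $\mathcal E(T,\ell)$ with $\ell\ge\ell_0$, we have $q_*(\pi_j)\le\beta$ for every $j\le T$ with $n_j>e^{\Gamma\ell}$.*

*Proof.* We may assume $n_T>e^{\Gamma\ell}$. For $L\ge\ell$, call a time $j$ *$(v,L)$-settled* if $q_v(\pi_j)\le e^{-L}$. This implies $q_v(\pi_j)\le\beta$. Call $j$ *$L$-unsettled* if it is $(v,L)$-settled for no $v$. Since $Q\le e^\ell$,
$$\text{the $L$-unsettled times have weight at most }e^{(K+1)L}. \tag{13}$$
For $0\le i\le N$, set
$$L_i=\big(3K(K+1)\big)^{N-i}\ell,\qquad U_i=(8K)^i(K+1)L_0 .$$
Then $U_N=\Gamma\ell$.

We construct times $t_i\le T$ and distinct values $v_0\le v_1\le\cdots$ in $\mathcal V$ such that $t_i$ is $(v_i,L_i)$-settled and $n_{t_i}\le e^{U_i}$. By (13), we can take $t_0$ to be the first time that is not $L_0$-unsettled.

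Suppose $t_i$ and $v_i$ have been constructed. Since $v_0,\dots,v_i$ are distinct, $i\le N-1$. A *transition* is a time in $[t_i,T]$ that is $(v,L_{i+1})$-settled for some $v\ne v_i$. Let $t$ be the first transition, or $t=T$ if there is none. Put $L=(K+1)L_{i+1}$. By (13), all times in $[t_i,t)$ are $(v_i,L_{i+1})$-settled, except for a set of weight at most $e^L$.

Each $x\in X^-_{v_i}$ has $D_x(t_i)\ge L_i=3KL$, by (6). Lemmas 2(a) and 6(a) therefore give
$$\pi_j(x)\le\beta/|X|\qquad\text{for all }x\in X_{v_i}^-\text{ and }j\in[t_i,t]. \tag{14}$$
Suppose $t$ is a transition, with value $v$. A mode of $\pi_t$ has value $v$ by Lemma 1(c), and it avoids $X_{v_i}^-$ by (14). So $v\ge v_i$ by Lemma 1(a). There are now two cases.

*Case $v_i\ne V^*$.* Pick $x\in X_{v_i}^+$. By Lemma 2(a), the times $j<t$ with $\alpha_x(j)<2c_0$ have weight at most $n_{t_i}+e^L\le e^{2U_i}$. Lemma 6(b), with $2U_i$ in place of $L$, gives
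$$n_t\le e^{8KU_i}=e^{U_{i+1}}<n_T.$$
So $t<T$, and $t$ is a transition. Set $t_{i+1}=t$ and $v_{i+1}=v$.

*Case $v_i=V^*$.* There is no transition, since its value would satisfy $v\ge V^*$ and $v\ne V^*$. So $t=T$, and (14) gives $q_*\le\beta$ on $[t_i,T]$. As $n_{t_i}\le e^{\Gamma\ell}$, the proposition follows.

Since $\mathcal V$ is finite, the second case is eventually reached. ∎

Define
$$\Omega_T=\{q_*(\pi_t)\le\beta\text{ for all }t\le T\text{ with }n_t>\sqrt{n_T}\}.$$
Take $\ell=(\log n_T)/(2\Gamma)$ in Lemma 5 and Proposition 7. Since $\Lambda=6\Gamma$, we get
$$\mathbb P(\Omega_T^c)\le C(1+n_T)^{-2}. \tag{15}$$
This choice requires $n_T\ge e^{2\Gamma\ell_0}$. For smaller $n_T$, (15) holds after enlarging $C$.

### 5.4 The four assertions

**Part 4.** Let $T_k$ be the first time with $n_{T_k}\ge2^k$. By (15) and Borel–Cantelli, almost surely $\Omega_{T_k}$ holds for all large $k$. For $k\ge3$ and $T_{k-1}\le t\le T_k$, we have $n_t\ge2^{k-1}>\sqrt{2^k+1}\ge\sqrt{n_{T_k}}$. Hence $q_*(\pi_t)\le\beta$ for all large $t$. Apply Lemma 3(a) for every $u$.

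**Part 2.** We first show that, for $x\in X_*$,
$$\mathbb Ee^{-2D_x(T)}\le C(1+n_T)^{-2}. \tag{16}$$
We may assume $n_T\ge16$. Let $u$ be the first time with $n_u>\sqrt{n_T}$, so that $n_u\le n_T/2$. For $u\le t\le T$, let $I_t$ be the indicator that $q_*(\pi_j)\le\beta$ for all $j\in[u,t]$. Put $y_t=\mathbb E[I_te^{-2D_x(t)}]$. By (9), (6) and Jensen's inequality,
$$y_{t+1}\le y_t-2c_0\eta_t\,\mathbb E[I_te^{-3D_x(t)}]\le y_t-2c_0\eta_ty_t^{3/2}.$$
If $y_T>0$, convexity of $y^{-1/2}$ gives $y_{t+1}^{-1/2}\ge y_t^{-1/2}+c_0\eta_t$. So in all cases $y_T\le(c_0n_T/2)^{-2}$. Since $I_T$ is the indicator of $\Omega_T$, (15) gives (16).

Now apply (5) to the most probable pair $x\in X_*$. Each other suboptimal action at its state contributes a factor $1$. Each optimal action contributes at most $1/\pi(x)$. Thus $\pi(x)^m\le Ce^{-D_x}$, and so $q_*^{2m}\le C\sum_{x\in X_*}e^{-2D_x}$. Here we may assume $m\le K$. By (16) and Markov's inequality,
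$$\mathbb E\,q_*(\pi_T)^{2m}\le C(1+n_T)^{-2},\qquad\mathbb P\big(q_*(\pi_T)>\beta\big)\le C(1+n_T)^{-2}. \tag{17}$$
Part 2 follows from Lemma 1(b) and Jensen's inequality.

**Part 1.** Let $x\in X_*$ and $\nu=1/(K-1)$. By (7),
$$\mathbb E_te^{\nu D_x(t+1)}\le e^{\nu D_x(t)}+C\eta_t\,\pi_t(x)e^{\nu D_x(t)}. \tag{18}$$
By (6), the last term is at most $C\eta_t$. Summing and applying Jensen's inequality gives $\mathbb ED_x(T)\le C\log(2+n_T)$.

On the other hand, convexity of $D_x$ and Lemma 2(a) give
$$\mathbb E_tD_x(t+1)-D_x(t)\ge-\eta_t\pi_t(x)\alpha_x(t)\ge2c_0\eta_t\pi_t(x)-C\eta_t\mathbf 1\{q_*(\pi_t)>\beta\}.$$
Because $\eta_t\le1$, we have $\sum_t\eta_t(1+n_t)^{-2}\le C$. Summing over $t$ and using (17) therefore yields
$$\sum_{t<T}\eta_t\,\mathbb E\pi_t(x)\le C\log(2+n_T).$$
Sum over $x\in X_*$ and apply Lemma 1(b).

**Part 3.** Now $m=1$. Let $a^*(s)$ be the optimal action at $s$. Below, $O(1)$ denotes a quantity bounded in absolute value by $C$.

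For $x\in X_*$, (5) gives $\pi(x)^{K-1}e^{D_x}\le e^{2KM}q_*^{K-2}$. Hence $\pi(x)e^{\nu D_x}\le M_1q_*^{1-\nu}$. By (17) and (18),
$$\mathbb Ee^{\nu D_x(T)}\le C+C\sum_{t<T}\eta_t(1+n_t)^{\nu-1}\le C(1+n_T)^\nu .$$
It follows that
$$\mathbb E\log\frac1{\pi_T(x)}\le\mathbb ED_x(T)\le\log(1+n_T)+C.$$
Conversely, Jensen's inequality and (17) give
$$\mathbb E\log\frac1{\pi_T(x)}\ge-\log\mathbb E\pi_T(x)\ge\log(1+n_T)-C .$$
For the optimal action,
$$0\le\log\frac1{\pi_T(a^*(s)|s)}\le\log2+\big(\log K+2\|\theta_T\|_\infty\big)\mathbf 1\{q_*(\pi_T)>\beta\}.$$
Since $\|\theta_T\|_\infty\le\|\theta_0\|_\infty+Bn_T$, the right side has mean $O(1)$ by (17). Therefore, for each $a\ne a^*(s)$,
$$\mathbb E\big[\theta_T(s,a^*(s))-\theta_T(s,a)\big]=\log(1+n_T)+O(1).$$
By (2), $\sum_a\theta_t(s,a)$ does not depend on $t$. Summing over the $K-1$ suboptimal actions gives
$$\mathbb E\,\theta_T(s,a^*(s))=\frac{K-1}K\log(1+n_T)+O(1). \tag{19}$$

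Finally, (2) and (4) give
$$\mathbb E_t\sum_sg_t(s,a^*(s))=-\sum_{x=(s,a)\in X_*}d^{\pi_t}(s)\pi_t(x)A^{\pi_t}(x).$$
With $A_{V^*}$ in place of $A^{\pi_t}$, the right side equals $J^*-J(\pi_t)$, by (3). By Lemma 1(b), this replacement changes it by at most $Cq_*(\pi_t)^2$. By (17), $\sum_t\eta_t\mathbb Eq_*(\pi_t)^2\le C$. Hence
$$\sum_s\mathbb E\,\theta_T(s,a^*(s))=\sum_{t<T}\eta_t\,\mathrm{gap}_t+O(1).$$
Comparison with (19) proves part 3 and completes the proof of Theorem A. ∎

## 6. Proof of Theorem C

The states are $1,\dots,H$, and every episode starts in state $1$. Let $b=\gamma^H/(4H)$. There are two actions.

- *Stop* pays $0$ and ends the episode.
- *Go* in a state $h<H$ pays $-b$ and moves to $h+1$. In state $H$ it pays $+1$ with probability $3/4$ and $-1$ otherwise, and ends the episode.

From any state, always going has value at least $\gamma^H/2-Hb>0$. So this is the unique optimal policy, and $J^*>0$. Also $J(\pi)\le\pi(\mathrm{go}|1)J^*$ for every $\pi$.

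Consider an *auxiliary run* of REINFORCE in which going in state $H$ always pays $-1$. Stopping in state $h$ gives return zero and leaves the logits of $h$ unchanged. Going in state $h$ gives a return $G\le-\gamma^Hb$ in (1), and changes the log-odds of going there by $2\eta G\,(1-\pi(\mathrm{go}|h))$. By induction, $\pi(\mathrm{go}|h)\le1/2$ at all times. Moreover, after $n$ plays of *go* in state $h$,
$$\pi(\mathrm{go}|h)\le e^{-\omega n},\qquad\omega=\eta\gamma^Hb.$$

Let $\mu_h$ be the expected number of plays of *go* in state $h$ during the first $T$ auxiliary episodes, and put $\mu_0=T$. The expected number of visits to $h$ is at most $\mu_{h-1}$. Counting the first $n$ plays separately gives
$$\mu_h\le n+e^{-\omega n}\mu_{h-1}\qquad\text{for every integer }n\ge0.$$
Taking $n=\lceil\omega^{-1}\log(1+\mu_{h-1})\rceil$ yields
$$\mu_h\le2+\omega^{-1}\log(1+\mu_{h-1}).$$
Therefore $\mu_H\le C\log^{(H)}T$ for large $T$. Put $k=\lceil2\mu_H\rceil$. By Markov's inequality, with probability at least $1/2$ the auxiliary run goes in state $H$ at most $k$ times during these episodes.

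Drive the true run with the same randomness for actions and termination. Let it read its rewards for going in state $H$, in order, from an independent i.i.d. list. The first $k$ entries all equal $-1$ with probability $4^{-k}$, independently of the auxiliary run.

When both events occur, the two runs coincide for $T$ episodes, so $\pi_T(\mathrm{go}|1)\le1/2$. Hence, for all large $T$,
$$\mathrm{gap}_T\ge\frac{J^*}2\cdot\frac12\cdot4^{-k}\ge(\log^{(H-1)}T)^{-C}.\qquad∎$$
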